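\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}
\newtheorem{lemm}{Lemma}
\newcommand{\Pf}{\noindent{\it Proof: }}
\newcommand{\qed}{\hfill$\Box$\medskip}

\begin{document}

\title{The free energy of pulled adsorbing self-avoiding walks,\\ without unfolding}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a self-avoiding walk attached to an adsorbing wall, with a normal force
acting on its free end. Janse van Rensburg and Whittington showed that its
limiting free energy exists and is the larger of two free energies, one for
adsorption alone and one for the force alone. Their proof rests on earlier
theorems about unfolded walks. We give a short proof from first principles,
including the existence of all three limits, in which no walk is unfolded. It
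covers every dimension $d\ge2$, every surface interaction and both directions of
the force. The only results quoted are Fekete's lemma and H\"older's inequality,
and each is used once.
\end{abstract}

\section{Introduction}

A polymer grafted to an attractive wall adsorbs at low temperature \cite{DeBell},
and it can be detached again by pulling on its free end. In the self-avoiding
walk model of this process, each contact with the wall has weight $a$ and each
unit of height of the free end has weight $y$. The basic rigorous result is due
to Janse van Rensburg and Whittington \cite[Theorem 1]{JW13}: the limiting free
energy exists and equals
\[
\max[\kappa(a),\lambda(y)],
\]
where $\kappa(a)$ is the free energy with no force and $\lambda(y)$ is the free
energy of walks that never return to the wall. This formula underlies later work
on the phase diagram \cite{GJW14} and on other ways of applying the force
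\cite{JW16}.

The argument in \cite{JW13} is brief because most of the work is in two quoted
lemmas, one on adsorbing walks \cite{HTW82} and one on pulled walks
\cite{JOTW09}. These depend on the unfolding of Hammersley and Welsh \cite{HW62},
in which parts of a walk are reflected repeatedly and the number of preimages is
bounded by counting integer partitions. One then has to concatenate unfolded
walks in each of the two models, and to compare walks that end on the wall with
walks whose end is free. For walks with no wall, Hutchcroft \cite{Hutchcroft}
derived a Hammersley--Welsh bound without counting partitions. He starts from an
inequality in \cite[Section 3.1]{MS93}, which still comes from decomposing a walk
into an unbounded number of bridges. Beaton's analysis of pulled walks by means
of bridges \cite{Beaton} takes the existence of $\lambda(y)$ as known.

In this paper we prove the theorem without any of these results. The main point
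is that the partition function becomes submultiplicative if the walk may start at
any height. For $y\ge1$ this freedom does not change the free energy, since a
lowest vertex of a $2n$-step walk has $n$ steps on one side of it. This gives all
three limits at once, and settles the case of a pulling force
(Section \ref{sec:pull}). A force towards the wall is then handled by convexity
(Section \ref{sec:push}).

Several ingredients are classical. Submultiplicativity, and maximising over
starting vertices, go back to \cite{HM54,Ham57}. Cutting a walk at an extreme
vertex is the first step in \cite{HW62}. The cut at the last visit and the
convexity given by H\"older's inequality are taken from \cite{JW13}; see also
\cite[Lemmas 1--3]{JW16}. Joining bridges with opposite transverse displacements
to keep a walk in a slab is a standard device, used for example in
\cite[Section 4.2]{Madras}. What appears to be new is the way in which
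Lemmas \ref{lem:limit} and \ref{lem:push} combine these ideas so that unfolding
is not needed.

\section{Thermodynamic limits for pulled walks}
\label{sec:pull}

All walks are self-avoiding nearest-neighbour walks on $\mathbb Z^d$, $d\ge2$.
The first and last coordinates of the $i$-th vertex are $x_i$ and $z_i$. We call
$z_i$ its \emph{height}, and we call the hyperplane $z=0$ the \emph{surface}. For
an $n$-step walk $\omega$ put
\[
v(\omega)=\#\{1\le i\le n: z_i=0\},\qquad h(\omega)=z_n-z_0 .
\]
For $a,y>0$, a walk in the half-space $z\ge0$ has \emph{weight}
$a^{v(\omega)}y^{h(\omega)}$, wherever it starts. Translations parallel to the
surface preserve weights. If a walk is cut at a vertex, its weight is the product
of the weights of the two pieces.

A walk in the half-space is \emph{positive} if it starts at the origin, and it is
a \emph{tail} if also $v(\omega)=0$. Let $C_n(a,y)$ and $T_n(y)$ be the total
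weights of the $n$-step positive walks and tails. As in \cite{JW13}, put
\begin{equation}
\kappa(a)=\lim_{n\to\infty}\tfrac1n\log C_n(a,1),\qquad
\lambda(y)=\lim_{n\to\infty}\tfrac1n\log T_n(y).
\label{eq:def}
\end{equation}
The existence of these limits is part of what we prove.

We need two simple observations. A nonempty tail is a vertical step followed by a
translate of an arbitrary positive walk, and every tail is positive. Hence
\begin{equation}
y\,C_{n-1}(1,y)=T_n(y)\le C_n(a,y)\qquad (n\ge1).
\label{eq:tail}
\end{equation}
Also, for non-negative sequences,
\begin{equation}
p_n,\,q_n\le e^{\gamma n+o(n)}\quad\Longrightarrow\quad
\sum_{j=0}^n p_j\,q_{n-j}\le e^{\gamma n+o(n)},
\label{eq:conv}
\end{equation}
because for every $\epsilon>0$ both sequences are bounded by a constant times
$e^{(\gamma+\epsilon)n}$.

\begin{lemm}
For $a>0$ and $y\ge1$ the limit $\lim_{n\to\infty}\frac1n\log C_n(a,y)$ exists
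and is finite.
\label{lem:limit}
\end{lemm}
\Pf
Let $Z_n$ be the supremum, over starting vertices, of the total weight of the
$n$-step walks in the half-space from that vertex. Then
\[
1\le C_n(a,y)\le Z_n\le \bigl(2d(1+a)y\bigr)^n .
\]
Cutting a walk in two gives $Z_{m+n}\le Z_mZ_n$. Fekete's lemma says that $s_n/n$
converges whenever $0\le s_{m+n}\le s_m+s_n$ for all $m,n$. Therefore
$Z_n=e^{\zeta n+o(n)}$ for some finite $\zeta$, and it remains to show that
$C_n(a,y)\ge e^{\zeta n+o(n)}$.

Call a walk \emph{good} if one of its two ends is a lowest vertex of that walk.
Define $G_n$ in the same way as $Z_n$, but using only good walks. A lowest vertex
of a $2n$-step walk has at least $n$ steps before it or after it, so the walk has
a good $n$-step subwalk. Summing over the index $j$ at which this subwalk begins,
\begin{equation}
Z_{2n}\le \sum_{j=0}^n Z_j\,G_n\,Z_{n-j}.
\label{eq:key}
\end{equation}
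The left side is $e^{2\zeta n+o(n)}$, so (\ref{eq:conv}) gives
$G_n\ge e^{\zeta n+o(n)}$.

Finally we bound $G_n$ by a constant times $C_n(a,y)$. Read a good walk $\omega$
from a lowest end, and translate that end to the origin. The result is a positive
walk $\rho$, and each $\rho$ comes from at most two walks $\omega$ with a given
first vertex. We have $h(\omega)=\pm h(\rho)$, so $y^{h(\omega)}\le y^{h(\rho)}$.
If $\omega$ misses the surface then $v(\omega)=0$. Otherwise $\omega$ has
$v(\rho)+1$ vertices in the surface, and $v(\omega)$ is $v(\rho)$ or $v(\rho)+1$.
Hence
\[
G_n\le 2\bigl[\,C_n(1,y)+(1+a)\,C_n(a,y)\bigr].
\]
Deleting the last step and using (\ref{eq:tail}) gives
$C_n(1,y)\le 2dy\,C_{n-1}(1,y)\le 2d\,C_n(a,y)$. Thus
$G_n\le 2(2d+1+a)\,C_n(a,y)$, as required.
\qed

Taking $y=1$ shows that $\kappa(a)$ exists for all $a>0$. Taking $a=1$ and using
(\ref{eq:tail}) shows that $\lambda(y)$ exists for all $y\ge1$.

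\begin{theo}
For $a>0$ and $y\ge1$,
$\ \lim_{n\to\infty}\frac1n\log C_n(a,y)=\max[\kappa(a),\lambda(y)]$.
\label{theo:pull}
\end{theo}
\Pf
Cut a positive walk at its last vertex in the surface. The first piece is a
positive walk with $h=0$, and the second is a translate of a tail (either may
have no steps). This gives the upper bound in
\[
\max[C_n(a,1),T_n(y)]\le C_n(a,y)\le\sum_{j=0}^n C_j(a,1)\,T_{n-j}(y).
\]
The lower bound follows from $y\ge1$ and (\ref{eq:tail}). Now apply
(\ref{eq:conv}).
\qed

\section{The free energy of pushed walks}
\label{sec:push}

We now take $0<y<1$, so that the force points towards the surface. An $m$-step
walk from the origin is an \emph{$x$-bridge} if $0<x_i\le x_m$ for $1\le i\le m$,
and a \emph{$z$-bridge} if $0<z_i\le z_m$ for $1\le i\le m$. By symmetry there
are equally many of each kind, say $b_m$. We shall not need to know the growth
rate of $b_m$.

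\begin{lemm}
For $0<y<1$ and every $m\ge1$,
$\ \liminf_{n\to\infty}\frac1n\log T_n(y)\ge\frac1m\log(b_m/2)$.
\label{lem:slab}
\end{lemm}
\Pf
For $n>3m$ write $n=r+km$ with $2m<r\le3m$. Take $r$ steps straight up from the
origin, and then attach $k$ translated $m$-step $x$-bridges, one after another.
Use a bridge with $h\le0$ if the current height is at least $r$, and one with
$h\ge0$ otherwise. By the symmetry $z\mapsto-z$ there are at least $b_m/2$
choices each time.

The walk is self-avoiding, since each bridge adds only vertices with larger
$x$-coordinate than all earlier vertices. Every bridge starts and ends at heights
in $[r-m,r+m]$, so its vertices have height at least $r-2m>0$. The walk is
therefore a tail that ends at height at most $4m$. Different choices give
different tails, so $T_n(y)\ge (b_m/2)^k\,y^{4m}$. Let $n\to\infty$.
\qed

\begin{lemm}
For $a>0$ and $0<y<1$, $\ \lim_{n\to\infty}\frac1n\log C_n(a,y)=\kappa(a)$.
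\label{lem:push}
\end{lemm}
\Pf
Put $\phi=\liminf_{n\to\infty}\frac1n\log C_n(a,y)$. Since
$y^n\le C_n(a,y)\le C_n(a,1)$, this is finite and it is enough to prove that
$\phi\ge\kappa(a)$. Suppose not, and put $u=e^{\kappa(a)-\phi}>1$. By
Lemma \ref{lem:slab} and (\ref{eq:tail}) we have $b_m\le2e^{m\phi}$, that is,
$b_mu^m\le2e^{m\kappa(a)}$ for all $m\ge1$.

Cut an $n$-step tail, $n\ge1$, at a highest vertex, say the $m$-th. The first
piece is a $z$-bridge, the second is a translate of an upside-down positive walk,
and the tail ends at height at most $m$. Using (\ref{eq:tail}) again,
\[
T_n(u)\le\sum_{m=1}^n b_m u^m\,C_{n-m}(1,1)
\le\sum_{m=1}^n 2e^{m\kappa(a)}\,C_{n-m+1}(a,1).
\]
By (\ref{eq:conv}), $\lambda(u)\le\kappa(a)$. Theorem \ref{theo:pull} then shows
that $\frac1n\log C_n(a,u)\to\kappa(a)$.

Since $y<1<u$, there is a $p\in(0,1)$ with $y^pu^{1-p}=1$. H\"older's inequality
gives
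\[
C_n(a,1)\le C_n(a,y)^p\,C_n(a,u)^{1-p}.
\]
Hence $\kappa(a)\le p\,\phi+(1-p)\,\kappa(a)$, which contradicts
$\phi<\kappa(a)$.
\qed

Together, the two cases give the theorem of Janse van Rensburg and Whittington.

\begin{theo}
For $d\ge2$ and all $a,y>0$, the limits $\kappa(a)$ and $\lambda(y)$ in
(\ref{eq:def}) exist, and
\[
\lim_{n\to\infty}\tfrac1n\log C_n(a,y)=\max[\kappa(a),\lambda(y)].
\]
\label{theo:main}
\end{theo}
\Pf
For $y\ge1$ this was proved in Section \ref{sec:pull}. Let $y<1$. By
(\ref{eq:tail}) and Lemma \ref{lem:push} with $a=1$, the limit $\lambda(y)$
exists and equals $\kappa(1)$. By (\ref{eq:tail}) with $y=1$ we have
$\kappa(1)\le\kappa(a)$. The maximum is therefore $\kappa(a)$, and
Lemma \ref{lem:push} completes the proof.
\qed

\section{Discussion}

We have obtained the free energy of a pulled adsorbing walk from a single
submultiplicative sequence. In the upper bounds no walk is cut into more than
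three pieces, and the proof uses neither integer partitions nor generating
functions. For a pulling force, which is the case relevant to desorption,
Section \ref{sec:pull} is the whole argument. It involves no concatenation and no
reflection.

The free energy of the free phase comes at no extra cost. When $a=y=1$, $Z_n$ is
the number of all $n$-step self-avoiding walks from a vertex of $\mathbb Z^d$.
Hence $\kappa(1)=\log\mu_d$, where $\mu_d$ is the growth constant. It follows
that $\lambda(y)=\log\mu_d$ for $y\le1$. Since $\kappa$ is non-decreasing and
$\kappa(a)\ge\kappa(1)$, also $\kappa(a)=\log\mu_d$ for $a\le1$.

The lemmas quoted in \cite{JW13} say in addition that $\kappa$ and $\lambda$ can
be computed from unfolded walks, and $\kappa$ from walks that end in the surface.
These facts are not needed for Theorem \ref{theo:main}, and we have not reproved
them. Unfolding also gives explicit error terms of order $\sqrt n$ in the
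exponent, while our argument gives only $o(n)$. It would be interesting to know
whether an inequality like (\ref{eq:key}) can establish thermodynamic limits for
surfaces with no perpendicular mirror plane, where unfolding is not available.

\end{document}
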